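\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\F}{{\mathbf{F}}}
\newcommand{\Rat}{{\mathbf{Rat}}}
\newcommand{\CPN}[1]{{\mathbf{CP}}^{#1}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\Y}{{\mathcal{Y}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\G}{{\mathcal{G}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\mult}{mult}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Exact Stable Range for Spaces of Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inclusion of the space of continuous rational maps of degree $d$ from $\CPN{m}$ to $\CPN{n}$, $2\le m\le n$, into the space of all continuous maps is shown to have its first non-trivial relative homotopy group in dimension $(2n-1)(d+1)-4(m-1)$. This holds for all $d$ when $m<n$, and for all $d\ge5$ when $m=n$. For maps fixed on a hyperplane the answer is the same, except that for $d=2$ it depends on the fixed restriction. For large $d$ we also find the exact range modulo each odd prime.
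\end{abstract}

\maketitle

\section{Introduction.}

Holomorphic maps of high degree between two complex manifolds often capture the topology of the space of continuous maps in a range of dimensions. Once such a range is known to exist, it is natural to ask where it ends.

For maps of degree $d$ from $\CPN{1}$ to $\CPN{n}$, Segal \cite{Segal} obtained a homotopy equivalence up to dimension $(2n-1)d$, and the homology was later computed completely in \cite{CCMM}. Mostovoy \cite{M06} extended Segal's theorem to maps from $\CPN{m}$ to $\CPN{n}$ with $m\le n$. His theorem gives isomorphisms in homology below dimension $(2n-2m+1)([\frac{d+1}{2}]+1)$, and also in homotopy if $m<n$. In \cite{M12} he corrected the proof and roughly doubled the range. Toric targets are treated in \cite{MM}, arbitrary smooth projective sources by Aumonier \cite{A21,A24}, and linear maps in \cite{KY}. For projective spaces Aumonier's range is $(2n-2m+1)(d+1)-1$. None of these general bounds has slope in $d$ greater than $2n-2m+1$. The problem of the homotopy groups for $m=n$ is raised in both \cite{M06} and \cite{A24}.

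In this paper we determine the exact connectivity for all $m<n$, and for $m=n$ outside some cases of degree at most $4$.

\medskip

All rational maps will be continuous. Thus a rational map of degree $d\ge1$ into $\CPN{n}$ is given by $n+1$ forms of degree $d$ without a common zero. Fix such a map $f:\CPN{m-1}\to\CPN{n}$ on a hyperplane of $\CPN{m}$. Let $\Rat_f^{m,n}$ be the space of its rational extensions to $\CPN{m}$, and $\Omega_f\simeq\Omega^{2m}\CPN{n}$ the space of its continuous extensions. Put
\[D=(2n-1)(d+1)-4(m-1).\]
We call the triple $(m,n,d)$ \emph{special} if $m=n$ and either $d=2$ or $(n,d)$ is one of $(2,3)$, $(3,3)$, $(4,3)$, $(2,4)$.

\begin{thm}\label{main}
Let $2\le m\le n$, let $f$ be any rational map of degree $d$ on the hyperplane, and suppose that $(m,n,d)$ is not special.
\begin{itemize}
\item[(a)] If $d\ne2$, the pair $(\Omega_f,\Rat_f^{m,n})$ is $(D-1)$-connected, and
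\[H_D(\Omega_f,\Rat_f^{m,n};\Z)=\Z/2.\]
\item[(b)] If $d=2$, the first non-trivial homotopy and homology groups of the pair lie in dimension $D$ when $f$ is birational onto its image, and in dimension $D-2$ otherwise.
\end{itemize}
For special triples the pair is at least $\bigl(\binom{n+d-1}{n}-1\bigr)$-connected.
\end{thm}

In case (a), then, the inclusion induces isomorphisms of homotopy and homology groups below dimension $D-1$. This exceeds $(2n-2m+1)(d+1)-1$ by $2(m-1)(d-1)$. The first obstruction is $2$-torsion, and each odd prime has a longer range of its own.

\begin{thm}\label{odd}
Let $2\le m\le n$, let $p$ be an odd prime, and let $d\ge np^2$. Denote by $s_0$ the least integer greater than $d$ which is congruent to $0$ or $1$ modulo $p$. For every $f$, the first non-trivial group $H_i(\Omega_f,\Rat_f^{m,n};\F_p)$ equals $\F_p$ and lies in dimension
\[D_p=(2n-1)s_0+(p-2)\left[\frac{s_0}{p}\right]-4(m-1).\]
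\end{thm}

For free maps the degree $2$ needs no separate statement. Let $\Map_d(m,n)$ be the space of continuous maps $\CPN{m}\to\CPN{n}$ which induce multiplication by $d$ on $H^2$, and let $\Rat^{m,n}_{(d)}$ be the subspace of rational maps.

\begin{thm}\label{free}
If $2\le m\le n$ and $(m,n,d)$ is not special, the pair $(\Map_d(m,n),\Rat^{m,n}_{(d)})$ is $(D-1)$-connected and its $D$th homology group is $\Z/2$.
\end{thm}

As in \cite{M06}, we combine the Stone--Weierstrass theorem with Vassiliev's resolutions of discriminants \cite{V}. The known bounds come from stopping at the first configuration of points which imposes dependent conditions on polynomials. We keep the dependent configurations and filter the resolution by the number of conditions imposed. The configurations of $d+1$ collinear points produce the group $\Z/2$, and the main work is to show that all other dependencies appear later. For $m=n$ the spaces are not simply connected. There we also prove a vanishing theorem for twisted homology, by slicing $\Rat_f^{n,n}$ into complements of hyperplane arrangements.

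Section~\ref{sections} introduces the spaces to be compared, and section~\ref{circuits} contains the estimates for dependent configurations. The resolution is described in section~\ref{resolution} and applied in section~\ref{first}. Sections~\ref{equal} and~\ref{F} deal with the case $m=n$ and with free maps. The last section says what is left open.

\section{Spaces of sections.}\label{sections}

From now on $1\le m\le n$ and $n\ge2$; the value $m=1$ is needed for an induction in section~\ref{F}. Set $\kappa=2n-2m+1$, so that
\[D=\kappa(d+1)+2(m-1)(d-1).\]
The fixed hyperplane is $z_0=0$, and $\C^m$ is the chart $z_0=1$. Dimensions of algebraic sets are complex. We write $C_r$ for the space of unordered configurations of $r$ distinct points in $\C^m$, and $\pm\Z$ for the sign local system on it.

We regard $f$ as a tuple $(f_0,\dots,f_n)$ of forms of degree $d$ in $z_1,\dots,z_m$ with no common non-trivial zero. To treat fixed and free maps together, let $\Phi$ be either the point $\{f\}$ or the connected manifold of all such tuples.

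Let $V$ be the space of continuous sections of $\mathcal{O}(d)$ on $\CPN{m}$ which vanish on the hyperplane. Let $V_q\subset V$ consist of the sections $Q(z,\bar z)/|z|^{2q}$ with $Q$ a polynomial of bidegree $(d+q,q)$. Then $P=V_0$ is the space of polynomials of degree at most $d-1$ on $\C^m$. The spaces $V_q$ increase with $q$. The space $V_q$ contains $z_0^d$ times any polynomial of degree at most $q$ in the functions $z_i\bar z_j/|z|^2$. Hence it interpolates arbitrary values at any $q+1$ points of $\C^m$, and $\bigcup V_q$ is dense in $V$ by the Stone--Weierstrass theorem.

A point $(f,v)$ of $\Phi\times V^{n+1}$ will be identified with the section $f+v$ of $\mathcal{O}(d)^{n+1}$. Let $T$ be the open set of nowhere vanishing sections, and put
\[\Gamma_q=\Phi\times V_q^{n+1},\qquad U_q=T\cap\Gamma_q,\qquad W=\Gamma_0,\qquad U=U_0.\]
Since $T$ is open and $\bigcup\Gamma_q$ is dense, piecewise linear approximation of singular chains gives $H_*(T)=\varinjlim H_*(U_q)$.

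If $\Phi=\{f\}$, then $U=\Rat_f^{m,n}$ and $T\simeq\Omega^{2m}S^{2n+1}$. For $m\ge2$ the projectivization $T\to\Omega_f$ is a weak equivalence. It is therefore the pair $(T,U)$ that we study.

The zero set of any $F\in W$ misses a hyperplane, so it is finite. By B\'ezout's theorem it has at most $d^a$ points on each affine subspace of dimension $a$.

\section{Dependent configurations.}\label{circuits}

The \emph{rank} of a finite set $\xi\subset\C^m$ is the dimension of the restriction $P|_\xi$. The set is \emph{independent} if its rank equals its cardinality. A \emph{circuit} is a minimal dependent set. A circuit $\{x_j\}$ of rank $h$ has $h+1$ points and satisfies a relation
\begin{equation}\label{relation}
\sum\alpha_ju(x_j)=0\quad\text{for all }u\in P,
\end{equation}
which is unique up to a factor and has all $\alpha_j\ne0$. The collinear circuits are the sets of $d+1$ points on a line. They form a connected submanifold of codimension $(m-1)(d-1)$ in $C_{d+1}$. No element of $W$ vanishes on a collinear circuit.

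In the rest of this section $\xi$ is a non-collinear circuit of rank $h$, so that $k=d-1\ge1$. Let $a\ge2$ be the dimension of its affine span, which we identify with $\C^a$. Let $c_0$ be the dimension of the space of tuples $(du(x_j))_j$, where $u$ runs over the polynomials of degree at most $k$ on $\C^a$ that vanish on $\xi$. Put
\[c=c_0+(m-a)(h-a).\]
The circuits with given $h,a,c_0$ form a constructible $GL_m$-invariant subset of $C_{h+1}$, which we call a \emph{class}.

\begin{lem}\label{codim}
A class has codimension at least $c$ in $C_{h+1}$.
\end{lem}

\begin{proof}
We argue as in Terracini's lemma. Fix the span $\C^a$. Near a smooth point of the family of circuits of the class with this span, the $\alpha_j$ can be chosen holomorphically. Differentiating (\ref{relation}) shows that a tangent vector $(\dot x_j)$ satisfies $\sum\alpha_j\,du(x_j)\dot x_j=0$ whenever $u\in P$ vanishes on $\xi$. These are $c_0$ independent conditions. Letting the span vary, we find that the class has dimension at most
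\[(a+1)(m-a)+a(h+1)-c_0=m(h+1)-c.\qedhere\]
\end{proof}

To estimate $h$ and $c_0$ we use the linear Kneser theorem of Mirandola and Z\'emor \cite[Theorem~3.3]{MZ}. It states that non-zero subspaces $A,B$ of the algebra $\C^\xi$ satisfy
\[\dim AB\ge\dim A+\dim B-\dim\St(AB),\]
where $AB$ is the span of the products and $\St(A)=\{g\mid gA\subset A\}$. This theorem has been applied to minimal dependencies among powers of linear forms, that is, to circuits, by Li and Liu \cite{LL}.

Choose general linear coordinates $z_1,\dots,z_a$ on $\C^a$. Let $P_{i,j}\subset\C^\xi$ be the image of the polynomials of degree at most $j$ in $z_1,\dots,z_i$. Put $e_0=1$ and $e_j=\dim P_{a,j}-\dim P_{a,j-1}$, so that $h=e_0+\dots+e_k$.

\begin{lem}\label{hilbert}
For $1\le i\le a$ and $1\le j\le k$ we have
\begin{gather}
\dim P_{i,j}\ge\dim P_{i,j-1}+i,\label{kneser}\\
h+c_0\ge1+\dim P_{1,k-1}+\dots+\dim P_{a,k-1},\label{jets}\\
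(j+a-1)e_{j-1}\ge je_j.\label{shadow}
\end{gather}
In particular, $e_j\ge a$ and $h\ge ak+1$.
\end{lem}

\begin{proof}
The space $P_{a,k}$ is the hyperplane (\ref{relation}). As all $\alpha_j$ are non-zero, its stabilizer consists of constants. The spaces $P_{i,k}$ belonging to any Zariski dense set of coordinate systems span $P_{a,k}$, since they contain $1,z_1,\dots,z_1^k$. The algebra $\C^\xi$ has only finitely many subalgebras, so $\St(P_{i,k})=\C$ for general coordinates. Since $P_{i,k}=P_{i,j}P_{i,k-j}$, we also have $\St(P_{i,j})=\C$. Now (\ref{kneser}) is Kneser's theorem for $P_{i,j}=P_{i,j-1}P_{i,1}$, where $\dim P_{i,1}=i+1$.

Let $Q_i$ be the space of $1$-jets along $\xi$ of the polynomials of degree at most $k$ in $z_1,\dots,z_i$. Then $\dim Q_0=1$ and $\dim Q_a=h+c_0$. The derivative $\partial/\partial z_i$ maps $Q_i$ onto $P_{i,k-1}$ and kills $Q_{i-1}$. This gives (\ref{jets}).

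Finally, $e_j$ counts the monomials of degree $j$ outside the initial ideal of $\xi$ for a graded monomial order. The set of such monomials is closed under taking divisors. For each of them, $z^\beta$, of degree $j$, assign the weight $\beta_i$ to $z^\beta/z_i$. The total weight is $je_j$, and a monomial of degree $j-1$ receives at most $j-1+a$. This proves (\ref{shadow}).
\end{proof}

Let $E$ be the minimum of $\kappa h+2c$ over all non-collinear circuits. If $m=1$ or $d=1$ there are none, and $E=\infty$.

\begin{prop}\label{estimate}
If $d\ne2$ and the triple is not special, then $E>D$. If the triple is special, then $\min(D,E)\ge\binom{n+d-1}{n}$. If $d\ge5$, then $E\ge2n(d-1)-1$.
\end{prop}

\begin{proof}
Put $\sigma=h+2c_0$. By (\ref{kneser}) and (\ref{jets}),
\begin{equation}\label{general}
\sigma\ge h+c_0\ge1+a+(k-1)a(a+1)/2.
\end{equation}
We need two refinements:
\begin{align}
\sigma&\ge\min\bigl(4k-1,\ (k+1)(k+2)/2\bigr)&&\text{if }a=2,\label{two}\\
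\sigma&\ge6k&&\text{if }a=3,\ k\ge3.\label{three}
\end{align}
Write $e=e_k$. For $a=2$, inequality (\ref{jets}) gives $c_0\ge k+1-e$, while (\ref{shadow}) gives $e_{j-1}\ge\min(e_j,j)$. Hence $e_j\ge\min(e,j+1)$ and
\[\sigma\ge e(k+1)-e(e-1)/2+2(k+1-e).\]
The right side is concave in $e$, and $2\le e\le k+1$. Its values at the two ends give (\ref{two}).

For $a=3$, put $b=h-e\ge3k-2$. Now (\ref{jets}) gives $c_0\ge3k-e$, so $\sigma\ge3k+b+c_0$. This proves (\ref{three}) if $c_0\ge2$. Otherwise $e\ge3k-1$, and $e_{k-1}\ge k(3k-1)/(k+2)>4$ by (\ref{shadow}). Then $b\ge3k$, and (\ref{three}) follows again.

Now $\kappa h+2c=\sigma+2(m-a)(h-a)+2(n-m)h$. Since $a\ge2$, this implies
\begin{equation}\label{excess}
\kappa h+2c-D\ge\sigma-(2a-1)k-2+2(n-a)(h-a-k),
\end{equation}
where $h-a-k\ge(a-1)(k-1)$.

Let $k\ge2$ and $a<n$. By (\ref{general}), the right side of (\ref{excess}) is at least $(k-1)(a-1)(a+2)/2-a$, which is positive unless $a=k=2$. In that case $h\ge5$ and $h+c_0\ge6$, and the right side is at least $2(h+c_0)+h-16>0$.

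Let $k\ge2$ and $a=m=n$. We need $\sigma>(2a-1)k+2$. This follows from (\ref{general}) if $a\ge5$, or if $a=4$ and $k\ge3$. It follows from (\ref{three}) if $a=3$ and $k\ge3$, and from (\ref{two}) if $a=2$ and $k\ge4$. The four remaining cases are special, and there (\ref{general}) and (\ref{two}) give $\sigma\ge\binom{n+k}{n}$. For $k=1$ and $m=n$ we have $h=a+1$ and $h+2c\ge2n+1-a\ge n+1$. In every special case $D\ge\binom{n+k}{n}$ by inspection.

Finally, if $k\ge4$, then (\ref{general})--(\ref{three}) give $\sigma\ge2ak-1$. Since $h-a\ge k$, we obtain $\kappa h+2c\ge2nk-1$.
\end{proof}

A circuit on which some element of $W$ vanishes satisfies further conditions. For a form $u$ of degree $d$ on $\C^m$, put $\varphi_\xi(u)=\sum\alpha_ju(x_j)$. An element of $f+P^{n+1}$ vanishing on $\xi$ exists if and only if $\varphi_\xi(f_i)=0$ for all $i$. We write this as $\varphi_\xi(f)=0$.

\begin{lem}\label{boundary}
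For each class $\K$, the set $\{(f,\xi)\in\Phi\times\K\mid\varphi_\xi(f)=0\}$ has codimension at least $c+m+\delta$ in $\Phi\times C_{h+1}$, where one may take
\begin{itemize}
\item[(i)] $\delta=0$ in all cases;
\item[(ii)] $\delta=n+1-m$ if $\Phi$ is the space of all tuples;
\item[(iii)] $\delta=1$ if $d=2$, $\Phi=\{f\}$ and $f$ is birational onto its image.
\end{itemize}
If $d=2$, $\Phi=\{f\}$ and $f$ is not birational onto its image, then for $a=2$ the codimension is exactly $c+m=2m-2$.
\end{lem}

\begin{proof}
First, $\varphi_\xi\ne0$. Otherwise (\ref{relation}) would hold in all degrees up to $d$, and $(\alpha_j\ell(x_j))$ would be a relation on $P$ for every linear function $\ell$. By uniqueness, every $\ell$ would be constant on $\xi$. Together with Lemma~\ref{codim}, this proves (ii).

Now fix $f$. All fibres of the action map $\K\times GL_m\to\K$ have dimension $m^2$, and $\varphi_{A\xi}(f)=\varphi_\xi(f\circ A)$. So it suffices to estimate, for each $\xi$, the codimension of the condition $\varphi_\xi(f\circ A)=0$ on $A$.

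Choose coordinates with $\varphi_\xi(z_1^d)\ne0$, and let $g_t=\operatorname{diag}(1,t,\dots,t)$. In the space of all $m\times m$ matrices consider the cones $\{A\mid\varphi_\xi(f\circ A\circ g_t)=0\}$. They are isomorphic for all $t\ne0$. For $t=0$ the condition says that $f$ vanishes on the first column of $A$, that is, that this column is zero. Semicontinuity of the dimension of cones gives (i). This argument works for any number of forms $f_i$ without a common zero.

Let $d=2$. Then $h=a+1$, $c_0=0$, and the class has codimension exactly $c=m-a$. The quadratic form $\sum\alpha_jy_j^2$ on $\C^\xi$ is non-degenerate, and $P|_\xi$ is the orthogonal complement of the constants. Its restriction to $P|_\xi$ therefore has rank $a$. Thus $\varphi_\xi(u)=u(v_1)+\dots+u(v_a)$ for some linearly independent vectors $v_i$. We must find the codimension of the condition
\[f(w_1)+\dots+f(w_a)=0\]
on linearly independent vectors $w_i=Av_i$. The map $f:\C^m\to\C^{n+1}$ is finite. Hence the codimension is $m$ if a suitable $w_a$ exists for general $w_1,\dots,w_{a-1}$, and is greater otherwise.

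For $a=2$, such a $w_2$ exists precisely when $f:\CPN{m-1}\to\CPN{n}$ is not generically injective. For $a\ge3$, the existence of $w_a$ implies that the closed cone $f(\C^m)$ is closed under addition. Then $f$ maps $\CPN{m-1}$ onto a linear subspace with degree $2^{m-1}>1$. The remaining assertions follow.
\end{proof}

\section{Simplicial resolutions and the rank filtration.}\label{resolution}

Fix an integer $R\ge d^m$, much larger than all the homological dimensions under consideration. Let $\Gamma=\Gamma_q$ with $q\ge R$. Write $\Gamma=W\times\C^\nu$, $N=\dim W$ and $M=N+\nu$.

We use the fibrewise open cone on a skeleton of Vassiliev's resolution. Let $\Y$ be the space of pairs $(G,\mu)$, where $G\in\Gamma$ and $\mu$ is a finite non-negative measure supported on at most $R$ zeros of $G$. The measure may be zero. The measures on $\CPN{m}$ with at most $R$ atoms, in the weak topology, are embedded by finitely many moments as a closed semialgebraic cone. Thus $\Y$ is locally compact and semialgebraic. Its part over $U_q$ is $U_q$ itself.

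Let $W\times S^{2\nu-1}\times[0,\infty)\to\Gamma$ be the real oriented blow-up along $W$. For a locally closed semialgebraic set $Y\subset\Y$, denote by $\widetilde Y$ its pullback to the blow-up, and by $Y_W$ its part over $W$. Using cohomology with compact supports, define
\[\HH^W_i(Y)=H_c^{2N-i}(Y_W),\qquad\HH^\Gamma_i(Y)=H_c^{2M-i}(Y),\qquad\HH_i(Y)=H_c^{2M-i}(\widetilde Y).\]
The coefficients are integers, but everything in this section also holds over $\F_p$. The proper map $\widetilde Y\to Y$ is a trivial $S^{2\nu-1}$-bundle over $Y_W$ and a homeomorphism elsewhere. Its Leray spectral sequence is an exact sequence
\begin{equation}\label{gysin}
\dots\to\HH^W_i(Y)\to\HH^\Gamma_i(Y)\to\HH_i(Y)\to\HH^W_{i-1}(Y)\to\dots
\end{equation}
For $Y'$ closed in $Y$, each of the three functors has an exact sequence
\begin{equation}\label{closed}
\dots\to\HH_i(Y\setminus Y')\to\HH_i(Y)\to\HH_i(Y')\to\HH_{i-1}(Y\setminus Y')\to\dots
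\end{equation}

Let $I_h\subset\Y$ be the set where the support of $\mu$ is independent of rank $h$, and $J_h$ the set where it is dependent of rank $h$. Split $J_h$ into the sets $J_{h,r}$ according to the number $r>h$ of points in the support. Neither the rank nor the number of points can increase in a limit. So if the pieces $I_h$ and $J_{h,r}$ are ordered first by rank and then by the number of points, every initial segment has closed union. The set $J_h$ is empty for $h<d$.

\begin{lem}\label{independent}
We have $\HH_*(I_h)=0$ for all $h$, and $\HH_i(\Y)=H_i(T,U)$ for $i<R-2$.
\end{lem}

\begin{proof}
If $\xi$ is independent, the space $\{G\in\Gamma\mid G|_\xi=0\}$ is the product of its intersection with $W$ and $\C^\nu$, compatibly with the projection to $\C^\nu$. Hence the fibres of the map $(G,\mu)\mapsto\mu$ on $\widetilde I_h$ have a factor $[0,\infty)$. Their compactly supported cohomology vanishes, which proves the first claim.

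Stratify $\Gamma\setminus U_q$ so that on each stratum the sections either all have at most $R$ zeros or all have more. Over a stratum of the first kind, the fibres of $\Y$ are closed orthants of positive dimension and contribute nothing. The part of $\Y$ over the strata of the second kind is covered by the space of triples formed by a section, $R$ distinct zeros and $R$ non-negative weights. That space has real dimension $2M-\kappa R$. The same reasoning applies over $W$. By (\ref{gysin}), $\HH_i(\Y\setminus U_q)=0$ for $i<R$. Therefore, for $i<R-1$,
\[\HH_i(\Y)=\HH_i(U_q)=H_i(\widetilde U_q,\partial\widetilde U_q)=H_i(U_q,U),\]
by Lefschetz duality and excision.

All of this can be repeated with $(\Gamma_{q'},\Gamma_q)$, $q'>q$, in place of $(\Gamma,W)$. Every support is independent with respect to $V_q$, so we get $H_i(U_{q'},U_q)=0$ for $i<R-1$. Letting $q'$ tend to infinity finishes the proof.
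\end{proof}

Let $B_{h,r}\subset C_r$ be the set of configurations of rank $h$. The space $J_{h,r}$ is a bundle over $\Phi\times B_{h,r}$. Its fibre is the product of $(0,\infty)^r$ and an affine subspace of codimension $(n+1)r$ in $V_q^{n+1}$. By the Thom isomorphism,
\begin{equation}\label{thom}
\HH^\Gamma_i(J_{h,r})=H_c^{2\dim\Phi+(2n+1)r-i}(\Phi\times B_{h,r};\pm\Z).
\end{equation}
This group vanishes for $i<\kappa r+2\codim B_{h,r}$.

\begin{lem}\label{stable}
We have $\HH^\Gamma_i(J_{h,r})=0$ for $i<\min(D+\kappa(r-d-1),\,E+\kappa)$. The first non-trivial group $\HH^\Gamma_i(J_{d,d+1})$ is $\Z/2$, in dimension $D$.
\end{lem}

\begin{proof}
A dependent configuration contains a circuit. The configurations containing a collinear circuit have codimension $(m-1)(d-1)$. Those containing a circuit of a class of rank $h'$ have $r\ge h'+1$, and have codimension at least $c$ by Lemma~\ref{codim}. This gives the first claim.

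A non-collinear circuit has rank at least $2d-1>d$. So $B_{d,d+1}$ is the manifold of collinear circuits, and Poincar\'e duality turns (\ref{thom}) into $H_{i-D}(\Phi\times B_{d,d+1};\pm\Z)$. This space is connected, and two points can be exchanged along their line. The group in dimension $D$ is therefore $\Z/2$.
\end{proof}

\begin{lem}\label{actual}
The set $(J_d)_W$ is empty. For all $h$ we have $\HH^W_i(J_h)=0$ for $i<E+2\delta-1$, with $\delta$ as in Lemma~\ref{boundary}.
\end{lem}

\begin{proof}
A circuit of zeros of $F\in W$ is non-collinear and so has rank greater than $d$. This proves the first claim.

We show next that the fibres of $(J_h)_W\to W$ have $H_c^j=0$ for $j>h+1$, however many zeros there are. This is a variant of Folkman's theorem \cite{Folkman}. For a finite set $Z\subset\C^m$, let $X_h(Z)$ be the space of non-negative measures on $Z$ whose support has rank at most $h$. For $h\ge1$ there is a topological disjoint union
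\[X_h(Z)\setminus X_{h-1}(Z)=\coprod_{Z'}\bigl([0,\infty)^{Z'}\setminus X_{h-1}(Z')\bigr),\]
taken over the maximal subsets $Z'\subset Z$ of rank $h$. The group $H_c^j$ of a summand equals $H_c^{j-1}(X_{h-1}(Z'))$. As $X_0$ is a point, induction shows that both $X_h$ and $X_h\setminus X_{h-1}$ have $H_c^j=0$ for $j>h$. Our fibre is obtained from $X_h\setminus X_{h-1}$ by deleting the measures with independent support. These form a closed subset of real dimension $h$, and the assertion follows.

If the fibre over $F$ is non-empty, $F$ vanishes on a set $\eta$ of $h+1$ points of rank $h$. This set contains a non-collinear circuit, with invariants $h'\le h$ and $c$. By Lemma~\ref{boundary}, the possible pairs $(f,\eta)$ have dimension at most $\dim\Phi+mh-c-\delta$. Vanishing on $\eta$ imposes $(n+1)h$ conditions on the lower terms of $F$. So these $F$ have codimension at least $(n+1-m)h+c+\delta$ in $W$. By the Leray spectral sequence, $\HH_i^W(J_h)$ vanishes for $i$ below the least of the numbers
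\[2\bigl((n+1-m)h+c+\delta\bigr)-(h+1)=\kappa h+2c+2\delta-1.\]
Each of them is at least $E+2\delta-1$.
\end{proof}

\section{The first unstable group.}\label{first}

\begin{prop}\label{homology}
Let $E'=E+\min(\kappa,2\delta)$. Then $H_i(T,U)=0$ for $i<\min(D,E')$. If $E'\ge D$, the group $H_D(T,U)$ maps onto $\Z/2$. If $E'>D$, it equals $\Z/2$.
\end{prop}

\begin{proof}
Let $Y'$ be the closed set $I_0\cup\dots\cup I_d\cup J_{d,d+1}$. By (\ref{gysin}) and Lemmas~\ref{independent}--\ref{actual}, the first non-trivial group $\HH_i(Y')$ is $\Z/2$, in dimension $D$. The complement of $Y'$ is built from $J_d\setminus J_{d,d+1}$ and the sets $I_h$, $J_h$ with $h>d$. The dependent supports occurring there have at least $d+2$ points. By the same lemmas, $\HH_i(\Y\setminus Y')=0$ for $i<\min(D+1,E')$. Now apply (\ref{closed}).
\end{proof}

Propositions~\ref{estimate} and~\ref{homology} give the homological part of Theorem~\ref{main}(a), including the case $m=n$.

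\begin{proof}[Proof of Theorem~\ref{main} for $m<n$.]
Take $\Phi=\{f\}$. The space $T$ is simply connected. So is $U$, since $W\setminus U$ has codimension at least $n+1-m\ge2$. By the Hurewicz theorem only homology needs to be considered, and (a) is proved.

Let $d=2$. A circuit with an $a$-dimensional span has
\[\kappa h+2c=\kappa(a+1)+2(m-a)=D-2+(\kappa-2)(a-2).\]
Since $\kappa\ge3$, we get $E=D-2$. If $f$ is birational onto its image, then $\delta=1$ and $E'=D$, and Proposition~\ref{homology} gives the result.

Otherwise the proposition gives vanishing below $D-2$, and we must show that $\HH_{D-2}(\Y)\ne0$. An element of $W$ has at most two zeros on a line and at most four on a plane. Hence $(J_3)_W$ is a $(0,\infty)^4$-bundle over the variety of pairs $(F,\xi)$, where $\xi$ is a circuit of four coplanar zeros of $F$. By Lemma~\ref{boundary} this variety has dimension exactly $4m-(2m-2)+N-3(n+1)$. So $(J_3)_W$ has real dimension $2N-(D-3)$.

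The top compactly supported cohomology of a complex variety, with coefficients in a local system with stalk $\Z$, is non-zero. Thus $\HH^W_{D-3}(J_3)\ne0$. By Lemma~\ref{stable}, $\HH^\Gamma_i(J_3)=0$ for $i\le D$, so $\HH_{D-2}(J_3)\ne0$. The pieces preceding $J_3$ have $\HH_i=0$ for $i<D$, and the sets $I_h$, $J_h$ following it have $\HH_i=0$ for $i<D-2$. By (\ref{closed}), $\HH_{D-2}(\Y)$ maps onto $\HH_{D-2}(J_3)$.
\end{proof}

For Theorem~\ref{odd} we need the following consequence of F.~Cohen's computation of the homology of configuration spaces \cite[Chapter~III]{CLM}. For an odd prime $p$, the space of $s$ unordered points in $\C$ has no homology with coefficients in $\pm\F_p$ unless $s\equiv0,1\pmod p$. In those two cases its first non-trivial group is $\F_p$, in dimension $(p-2)[s/p]$.

\begin{proof}[Proof of Theorem~\ref{odd}.]
Take $\Phi=\{f\}$ and coefficients in $\F_p$. Put $E_1=2n(d-1)-1$, so that $E\ge E_1$. Since $np^2<s_0\le d+p-1$,
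\[D_p\le(2n-2/p)s_0-4<2n(d-1)-4.\]
It is thus enough to work in dimensions $i<E_1-1$. There $\HH_i(J_h)=\HH_i^\Gamma(J_h)$ by Lemma~\ref{actual}.

Let $\Theta_r\subset C_r$ be the closure of the set of configurations which contain a non-collinear circuit, or collinear circuits on two different lines. Configurations of the second kind have $r\ge2d+1$ and codimension at least $2(m-1)(d-1)$. Together with Lemma~\ref{codim}, this gives $\kappa r+2\codim\Theta_r\ge E_1$. Removing $\Theta_r$ therefore does not change (\ref{thom}) in our range.

Put $t=h-d$ and $s=r-t>d$. Let $\Lambda_{s,t}$ be the manifold of triples formed by a line in $\C^m$, a set of $s$ points on it and a set of $t$ points off it. It has dimension $2(m-1)+s+mt$. The map $\Lambda_{s,t}\to C_r$ has finite fibres, and over the complement of $\Theta_r$ it is a homeomorphism onto $B_{h,r}\setminus\Theta_r$. By Poincar\'e duality, in our range
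\[\HH_i^\Gamma(J_{h,r})=H_{i-(2n-1)s-\kappa t+4(m-1)}(\Lambda_{s,t};\pm\F_p).\]
Forgetting the $s$ points makes $\Lambda_{s,t}$ a bundle whose fibre is the space of $s$ points in $\C$. So this group vanishes unless $s\equiv0,1\pmod p$ and
\[i\ge(2n-1)s+(p-2)[s/p]+\kappa t-4(m-1).\]
The least value of the right side is $D_p$, attained only at $(s,t)=(s_0,0)$. For this pair the base of the bundle is the simply connected space of affine lines, so the group in dimension $D_p$ is $\F_p$. The pieces preceding $J_{d,s_0}$ contribute nothing in our range, and those following it contribute nothing in dimensions up to $D_p$. The theorem follows from (\ref{closed}).
\end{proof}

\section{The case $m=n$.}\label{equal}

In this section $m=n\ge2$ and $\Phi=\{f\}$. Put $D'=\min(D,E)\ge2$. In view of Proposition~\ref{estimate}, the following statement completes the proof of Theorem~\ref{main}.

\begin{prop}\label{homotopy}
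The pair $(T,U)$ is $(D'-1)$-connected.
\end{prop}

Make a general linear change of coordinates in $\C^{n+1}$. Then $f_1,\dots,f_n$ have no common zero in $\CPN{n-1}$, and by Bertini's theorem $f_2=\dots=f_n=0$ is a reduced finite subscheme of $\CPN{n-1}$. Write $F=(F_0,G)$, where $G=(G_1,\dots,G_n)$ belongs to the affine space $\G=(f_1,\dots,f_n)+P^n$. Each $G$ has a finite zero set $Z(G)$, of total multiplicity $d^n$.

The fibre $U_G$ of the projection $U\to\G$ is the complement in $f_0+P$ of the hyperplanes $F_0(x)=0$, $x\in Z(G)$. The set $W\setminus U$ is the image of an affine bundle over $\C^n$, and so is irreducible. It is the hypersurface defined by the resultant
\[\prod_{x\in Z(G)}F_0(x)^{\mult(x)},\]
which is reduced because a general $G$ has simple zeros. Hence $H_1(U)=\Z$, and $\pi_1(U)$ is normally generated by a meridian. For a non-zero element $\lambda$ of a field, let $L_\lambda$ be the local system of rank one on $U$ with meridian monodromy $\lambda$. Its monodromy around the hyperplane $F_0(x)=0$ in $U_G$ is $\lambda^{\mult(x)}$.

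\begin{lem}\label{arrangement}
Suppose that $L_\lambda$ is non-trivial on $U_G$. If $Z(G)$ is independent, then $H_*(U_G;L_\lambda)=0$. Otherwise $H_i(U_G;L_\lambda)=0$ for $i<h-1$, where $h$ is the least rank of a circuit in $Z(G)$. Moreover, $\pi_1(U)=\Z$.
\end{lem}

\begin{proof}
If $Z(G)$ is independent, $U_G$ is homotopy equivalent to a torus. Otherwise its circuits are non-collinear, since $G$ has at most $d$ zeros on a line; in particular $h\ge3$. Any $h$ of the hyperplanes meet in codimension $h$. So they cut out an arrangement in general position on a general affine subspace $A$ of dimension $h-1$. By Hattori's theorem \cite{Hattori}, $U_G\cap A$ is homotopy equivalent to the $(h-1)$-skeleton of a torus. By the Lefschetz theorem for hypersurface complements \cite{HL}, the pair $(U_G,U_G\cap A)$ is $(h-1)$-connected. A non-trivial local system of rank one on a torus has no homology, and the vanishing follows.

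This also shows that $\pi_1(U_G)$ is abelian for every $G$. The map $U\to\G$ is a locally trivial fibration over a Zariski open set, and the fundamental group of the preimage of this set maps onto $\pi_1(U)$. So for general $G$ the image of $\pi_1(U_G)$ is normal in $\pi_1(U)$. It contains a meridian, and hence is the whole group. Thus $\pi_1(U)=H_1(U)=\Z$.
\end{proof}

It remains to control the fibres on which $L_\lambda$ is trivial.

\begin{lem}\label{multiple}
Let $p$ be a prime. The set of all $G\in\G$ whose zeros all have multiplicity divisible by $p$ has codimension at least $(D-1)/2$.
\end{lem}

\begin{proof}
The set is empty unless $p$ divides $d$. Assume that it does, and put $t=(1-1/p)d$. This is an integer with $d/2\le t<d$.

Fix $G_2,\dots,G_n$. They define a complete intersection curve in $\CPN{n}$ which is smooth along the hyperplane at infinity and transverse to it. Every component meets this hyperplane, so the curve is reduced. It is connected, and so is its affine part $C$.

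Let $G_1$ be a general point of a component of our set, with $G_2,\dots,G_n$ fixed, and let $u\in P$ be tangent to this component at $G_1$. Let $\sum\mu_jy_j$ be the divisor of $G_1$ on the normalization of $C$. As $G_1$ moves in the component, the $\mu_j$ are locally constant and the $y_j$ move holomorphically. The $y_j$ lying over singular points of $C$ do not move, so $u$ vanishes there to order at least $\mu_j$. At every other $y_j$ the number $\mu_j$ is the multiplicity of a zero of $G$. There $u$ vanishes to order at least $\mu_j-1\ge(1-1/p)\mu_j$.

Suppose that $\deg u\le t$ and that $u$ is not identically zero on a component $C'$ of $C$, of degree $e$. On the normalization of $C'$, the function $G_1$ has $de$ zeros and $u$ has at most $te=(1-1/p)de$. So all the inequalities above are equalities on $C'$. This means that none of its points $y_j$ lies over a singular point of $C$, and that $u$ has no zeros on $C'$ other than the $y_j$. In particular, $u$ is not identically zero on any component meeting $C'$. By connectedness, every zero of $u$ on $C$ is a zero of $G_1$.

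Choose $x_0\in C$ with $G_1(x_0)\ne0$. We have shown that a tangent vector $u$ with $\deg u\le t$ and $u(x_0)=0$ vanishes on $C$. Then $u=0$, because the homogeneous ideal of the curve is generated in degree $d>t$. So the tangent space meets the space of polynomials of degree at most $t$ in dimension at most one. Its codimension is therefore at least
\[\binom{n+t}{n}-1\ge nt+\binom n2\binom t2\ge nt+(n-1)(t-1).\]
Twice the last number is $(2n-1)(2t-1)+1$, which is at least $(2n-1)(d-1)+1=D-1$.
\end{proof}

\begin{lem}\label{twisted}
If $\lambda\ne1$, then $H_i(U;L_\lambda)=0$ for $i<D'-1$.
\end{lem}

\begin{proof}
We have $H_i(U;L_\lambda)=H_c^{2N-i}(U;L_\lambda)$, and the analogous duality holds for each $U_G$. Suppose that the fibres over a stratum of codimension $\gamma$ in $\G$ have no twisted homology below dimension $b$. By the Leray spectral sequence, this stratum contributes nothing for $i<2\gamma+b$.

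If $L_\lambda$ is trivial on $U_G$, then $\lambda$ has finite order, and any prime factor of this order divides all the multiplicities. By Lemma~\ref{multiple}, such $G$ contribute nothing for $i<D-1$.

For the other $G$ we use Lemma~\ref{arrangement}. Those with $Z(G)$ independent do not contribute. Suppose that a circuit of least rank in $Z(G)$ lies in a class with invariants $h$ and $c$. By Lemma~\ref{boundary}(i), applied to $f_1,\dots,f_n$, the possible circuits form a set of dimension at most $nh-c$. Each imposes $nh$ conditions on $G$. So these $G$ have codimension at least $c$. They contribute nothing for $i<2c+h-1$, and $2c+h\ge E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{homotopy}.]
Both $\pi_1(U)$ and $\pi_1(T)$ are infinite cyclic, and $H_1(T,U)=0$ by Proposition~\ref{homology}. So the inclusion is an isomorphism on $\pi_1$. The loop space $T\simeq\Omega^{2n}S^{2n+1}$ is homotopy equivalent to the product of a circle and its universal cover. Hence $H_*(T;L_\lambda)=0$ for $\lambda\ne1$. By Lemma~\ref{twisted} for $\lambda\ne1$, and by Proposition~\ref{homology} for $\lambda=1$,
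\[H_j(T,U;L_\lambda)=0\quad\text{for all }\lambda\text{ and all }j<D'.\]
Let $\Pi$ be the first non-trivial homology group of the pair of universal covers, and let $j$ be its dimension. It is a finitely generated module over $\Z[\tau^{\pm1}]$. So $\Pi/\mathfrak m\Pi\ne0$ for some maximal ideal $\mathfrak m$. This quotient is $H_j(T,U;L_\lambda)$, where $\lambda$ is the image of $\tau$ in the residue field. Therefore $j\ge D'$, and the Hurewicz theorem for the universal covers finishes the proof.
\end{proof}

\section{Spaces of free maps.}\label{F}

Let $S^{(m)}$ be the space of nowhere vanishing continuous sections of $\mathcal{O}(d)^{n+1}$ on $\CPN{m}$, and $U^{(m)}$ the subspace of holomorphic ones. They are principal bundles over $\Map_d(m,n)$ and $\Rat^{m,n}_{(d)}$, with the homotopy equivalent groups $\Map(\CPN{m},\C^*)$ and $\C^*$. The two pairs thus have the same relative homotopy groups. By the Gysin sequence, they also have the same first non-trivial relative homology group. We prove Theorem~\ref{free} for $(S^{(m)},U^{(m)})$ by induction on $m\ge1$.

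Take $\Phi=U^{(m-1)}$. Then $U=U^{(m)}$, and $T$ is the preimage of $\Phi$ under the fibration $S^{(m)}\to S^{(m-1)}$. For $m=1$ we have $T=S^{(1)}$. For $m>1$, the triple $(m-1,n,d)$ is not special and its value of $D$ is greater by $4$. So the pair $(S^{(m)},T)$ is $(D+3)$-connected, and it suffices to consider $(T,U)$.

Lemma~\ref{boundary}(ii) gives $E'=E+\kappa$ in Proposition~\ref{homology}. This exceeds $D$ even for $d=2$, where $E\ge D-2$ and $\kappa\ge3$. Hence the first non-trivial homology group of $(T,U)$ is $\Z/2$, in dimension $D$.

The space $\Phi$ is $2$-connected, being the complement of a subvariety of codimension at least $2$ in a vector space. If $m<n$, both $T$ and $U$ are simply connected, and we are done.

If $m=n$, then $\pi_1(T)=\Z$ is the fundamental group of the fibre of $T\to\Phi$. As in Lemma~\ref{arrangement}, for general $f$ the image of $\pi_1(\Rat_f^{n,n})=\Z$ in $\pi_1(U)$ is normal and contains a meridian. So it is the whole group, and $\pi_1(U)\to\pi_1(T)$ is an isomorphism. Let $\lambda\ne1$. The fibres of $T\to\Phi$ have no homology with coefficients in $L_\lambda$, so neither has $T$. Lemma~\ref{twisted} applies to every fibre of $U\to\Phi$, and the Leray spectral sequence with compact supports gives $H_i(U;L_\lambda)=0$ for $i<D-1$. The proof of Proposition~\ref{homotopy} now shows that $(T,U)$ is $(D-1)$-connected. This proves Theorem~\ref{free}.

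\section{Final remarks.}

We have not determined the exact connectivity for the special triples. In these cases $\dim P<D$, so the circuits formed by $\dim P+1$ general points compete with the collinear ones. The lower bound in Theorem~\ref{main} then need not be sharp, and part (b) suggests that the answer may depend on $f$.

In case (a) of Theorem~\ref{main}, the map on homology is onto in dimension $D-1$. It has either kernel $\Z/2$ in dimension $D-1$ or cokernel $\Z/2$ in dimension $D$. The arguments given here do not decide which of the two occurs for a given $d$.

\end{document}
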